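\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\E{\mathbb E}
\def\LL{\mathcal L}
\def\one{\mathbf 1}
\def\pt{\mathsf E}
\def\ip#1{\langle #1\rangle}

\begin{document}

\title[Maximal regularity on a non-Hilbertian space]{A non-Hilbertian
space with a Schauder basis and the maximal regularity property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a UMD Banach space with a Schauder basis which has the maximal
regularity property and is not isomorphic to a Hilbert space. This answers
a question of Kalton and Lancien.
\end{abstract}

\maketitle

\section{Introduction}

Let $-A$ generate a bounded analytic semigroup on a complex Banach space
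$X$, and let $1<p<\infty$ and $0<T<\infty$. One says that $A$ has
{\it maximal regularity} (MR) if for each $f\in L^p([0,T);X)$ the mild
solution of
$$u'(t)+Au(t)=f(t)\quad(0\le t<T),\qquad u(0)=0,$$
has its derivative in $L^p([0,T);X)$. This depends neither on $p$ nor on
$T$, and it is unaffected by adding a constant to $A$; see \cite{DO}.

\begin{Def}[\cite{KL1}] The space $X$ has the {\it maximal regularity
property} (MRP) if every such $A$ has (MR).
\end{Def}

Hilbert spaces have (MRP) \cite{DE}. So does $L^\infty$, where all
generators are bounded \cite{LO}. Kalton and Lancien \cite{KL1} proved that
(MRP) characterizes Hilbert space among spaces with an unconditional basis,
and asked at the end of their paper whether an arbitrary Schauder basis is
enough. In \cite{KL2} they showed that a UMD space with a finite-dimensional
decomposition and (MRP) is an $\ell_2$-sum of finite-dimensional spaces.
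The result of \cite{KL1} has since been made explicit and extended
\cite{F1,AL,KLW}. The question itself is restated, in terms of
$R$-sectoriality, as Problem 8 of \cite{F2}, both for spaces with a basis
and for separable spaces.

We show that the answer is negative. In particular the conclusion of
\cite{KL2} cannot be improved to ``$X$ is a Hilbert space'', even when the
decomposition is a basis.

\begin{Thm}\label{main} There is a UMD space $X$ with a Schauder basis
which has (MRP) and is not isomorphic to a Hilbert space.

Moreover $X^*$ has (MRP), and $X$ has a subspace $Y$ such that $Y$ and
$X/Y$ are isomorphic to $\ell_2$. Given a nondecreasing unbounded sequence
$\psi(n)\ge1$, one can arrange that all $n$-dimensional subspaces of $X$
are within distance $C_0\psi(n)$ of $\ell_2^n$, with $C_0$ absolute.
\end{Thm}

The space is an $\ell_2$-sum of finite-dimensional twisted Hilbert spaces.
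On each summand, the non-Hilbertian behaviour of an operator is controlled
by one matrix, of size negligible compared with the dimension. Along a
resolvent this matrix can change only a few times, and this forces
$R$-boundedness.

Several ingredients come from earlier work. The twisting maps are
operator-valued variants of those of Kalton and Peck \cite{KP}, and
oscillating coefficients were used by Kalton \cite{K}. Lemma \ref{comm} is
a commutator estimate of the kind found in \cite{RW}. The chain of averages
in Proposition \ref{symbol} is modelled on Enflo's trace argument
\cite{EN}. Summing rigid finite-dimensional spaces which are locally ever
closer to Hilbert space follows Szarek \cite{SZ}.

\section{Notation and background}

We write $a\lesssim b$ if $a\le Cb$ with $C$ absolute, and $a\approx b$ if
also $b\lesssim a$. A space is {\it $C$-Hilbertian} if it is
$C$-isomorphic to a Hilbert space. The norm of factorization through a
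Hilbert space is denoted by $\gamma_2$.

For a finite sequence $z=(z_i)_{i\le n}$ in $X$ put
$$\|z\|_2=\Big(\sum\|z_i\|^2\Big)^{1/2},\qquad
\|z\|_\gamma=\Big(\E\Big\|\sum\gamma_iz_i\Big\|^2\Big)^{1/2},$$
where the $\gamma_i$ are independent standard complex Gaussians. We also
view $z$ as an operator from $\ell_2^n$ to $X$; then
$\|TzG\|_\gamma\le\|T\|\|z\|_\gamma\|G\|$. The type 2 constant $t_2(T)$ of
an operator is the least $C$ with $\|Tz\|_\gamma\le C\|z\|_2$ for all $z$.
A set of operators has {\it $\gamma$-bound} at most $C$ if
$\|(T_iz_i)\|_\gamma\le C\|z\|_\gamma$ for all choices of $T_i$ in the set.

We use the following standard facts \cite{HNVW}. A UMD space $X$ is
reflexive and $K$-convex, so the norms $\|\cdot\|_\gamma$ of $X$ and $X^*$
are dual to each other up to a factor controlled by the UMD constant. On
such a space $\gamma$-boundedness and $R$-boundedness coincide. The range
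of an operator function on an interval has $\gamma$-bound at most an
absolute multiple of its supremum plus its total variation. If $\mathcal H$
is a Hilbert space, the UMD constant of $\ell_p(\mathcal H)$ (always taken
in $L_2$) is $\lesssim\max(p,p')^2$.

\begin{Thm}[Weis \cite{W}]\label{weis} Let $-A$ generate a bounded analytic
semigroup on a UMD space. If the set
$\{is(is+A)^{-1}:s\in\mathbb R\setminus\{0\}\}$ is $R$-bounded, then $A$
has (MR).
\end{Thm}

We write $R_t=t(t+A)^{-1}$ for $t>0$. The next lemma is an application of
James's criterion for reflexivity.

\begin{Lem}\label{fluct} Given $C$ and $\eps>0$ there is $n$ with the
following property. Suppose that $Y$ has UMD constant at most $C$, that $A$
acts on $Y$ with $\sup_t\|R_t\|\le C$, and that $\|y\|\le1$. Then each
compact subinterval of $(0,\infty)$ can be cut into at most $n$ intervals
$[a,b]$ with $\|(R_b-R_a)y\|\le\eps$.
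\end{Lem}

\begin{proof} For $s\le t$ the resolvent identity gives
$$\|R_tR_s-R_s\|\le C(C+1)s/t,\qquad\|R_t-R_s\|\le C(C+1)(1-s/t).$$
If the lemma fails, greedy subdivision produces examples with arbitrarily
many consecutive intervals such that $\|(R_b-R_a)y\|=\eps$. The ratios
$b/a$ stay away from 1. By skipping intervals we get, for every $k$, an
example with $k$ such intervals $[a_i,b_i]$ and points $c_i$ satisfying
$kb_{i-1}\le c_i\le a_i/k$. Let $y_i^*$ be a unit functional norming
$(R_{b_i}-R_{a_i})y$, and put $\phi_i=y_i^*\circ(R_{b_i}-R_{a_i})$ and
$y_l=R_{c_l}y$. Up to $O(1/k)$, the value $\phi_i(y_l)$ is $\eps$ for $l>i$
and $0$ for $l\le i$. In an ultraproduct we obtain bounded infinite
sequences for which this holds exactly. Their two iterated limits differ,
which is impossible because the ultraproduct is UMD and hence reflexive.
\end{proof}

\section{The main results}

The following finite-dimensional theorem is proved in Sections 4 and 5. It
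is essential that $D$ and $N$ do not depend on $M$.

\begin{Thm}\label{local} There are an absolute constant $C_0$ and a
function $C\mapsto C^\sharp$ with the following property. For every
$J\in\mathbb N$ there are $D,N\in\mathbb N$ such that, for every $M$, some
finite-dimensional space $Z$ satisfies (i), and both $Y=Z$ and $Y=Z^*$
satisfy (ii) and (iii).

(i) $Z$ has a basis with constant at most $C_0$, and a $C_0$-Hilbertian
subspace with $C_0$-Hilbertian quotient. Its distance to Hilbert space lies
between $J/C_0$ and $D$.

(ii) $Y$ has UMD constant at most $C_0$, and its subspaces of dimension at
most $M$ are $C_0$-Hilbertian.

(iii) There is a finite sequence $u$ in $Y$ with $\|u\|_2\le D$ for which
the following holds. If $C\le J$ is a positive integer and $(S_i)_{i\ge1}$
are operators on $Y$ with
$$\|S_i\|\le C,\qquad\gamma_2(S_{i+l}-S_iS_l)\le C,\qquad\|S_1u\|_2\le1,$$
then $t_2(S_N)\le C^\sharp$.
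\end{Thm}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X_m$ be the space given by Theorem \ref{local} for $J=m$ and $M=M_m$,
with data $D_m$, $N_m$, $u_m$. We may assume that $(D_m)$ increases.
Lemma \ref{cells} below supplies integers $c_m$ which depend on $m$ only.
Put $c'_m=c_1+\cdots+c_m$, $r_0=0$ and $r_m=c'_m(r_{m-1}+2\dim X_m)$, and
choose inductively
$$M_m\ge c'_m(r_{m-1}+1),\qquad\psi(M_m)\ge D_m.$$
Let $X=(\sum\oplus X_m)_{\ell_2}$, with coordinate projections $P_m$. All
the assertions other than (MRP) follow at once from (i) and (ii). The
argument for (MRP) applies equally to $X$ and $X^*$.

Let $-A$ generate a bounded analytic semigroup on $X$. After adding 1 we
may assume that $A$ is invertible. Then $A^{-1}$ is also sectorial of angle
less than $\pi/2$, so the powers of $R_t$ and of
$1-R_t=(1+tA^{-1})^{-1}$ are uniformly bounded. Fix a sign and put
$T(s)=\pm is(\pm is+A)^{-1}$ for $s>0$. Let the integer $C$ bound all these
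operators, and put $C_1=2\lceil C_0\rceil C^4$. In the rest of this proof,
implied constants may depend on $C$.

\begin{Lem}\label{cells} There are integers $c_m$, depending only on $m$,
such that for $m\ge C_1$ every compact subinterval of $(0,\infty)$ can be
cut into at most $c_m$ intervals $I$ on which
$$T(s)=T_I+U_IT(s)+E(s).$$
Here $\|T_I\|$, $\|U_I\|$ and $t_2(P_mU_IP_m)$ are $\lesssim1$, and
$\{E(s):s\in I\}$ has $\gamma$-bound at most $2^{-m}/D_m$.
\end{Lem}

\begin{proof} Apply Lemma \ref{fluct} to $u_m\in\ell_2(X)$. We obtain
intervals $[a,b]$, in number bounded in terms of $m$, with
$\|(R_b-R_a)u_m\|_2\le1/2$. Let $\Lambda\ge2$ be large in terms of $m$.

Suppose that $b>\Lambda^2a$, and put
$$U=R_b(1-R_a)=\frac b{b-a}(R_b-R_a),\qquad S_i=P_mU^iP_m.$$
Then $\|S_1u_m\|_2\le1$, and $S_{i+l}-S_iS_l$ is the sum of
$P_mU^iP_{<m}U^lP_m$ and $P_mU^iP_{>m}U^lP_m$. The operators
$P_mU^iP_{<m}$ and $P_{>m}U^lP_m$ have $C_0$-Hilbertian ranges, by (ii) and
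the choice of the numbers $M_m$. So (iii) gives $t_2(S_N)\le C_1^\sharp$,
where $N=N_m$.

On $I=[\Lambda a,b/\Lambda]$ take $U_I=U^N$ and $T_I=1-(1-R_a)^N$. Then
$$E(s)=-(1-T(s))T_I+T(s)(1-R_a)^N(1-R_b^N).$$
Now $T_I$ contains the factor $R_a$ and $1-R_b^N$ contains the factor
$1-R_b$, while
$$(1-T(s))R_a=\frac a{\pm is}T(s)(1-R_a),\quad
T(s)(1-R_b)=\frac{\pm is}b(1-T(s))R_b.$$
Hence $E(s)=\frac asT(s)A_1+\frac sb(1-T(s))A_2$, with fixed operators
$A_1,A_2$ whose norms are bounded in terms of $m$ (recall $C\le m$). Since
$sT'(s)=T(s)-T(s)^2$, the supremum and the variation of $E$ on $I$ are at
most $1/\Lambda$ times a function of $m$.

What remains of $[a,b]$ has logarithmic length at most $2\log\Lambda$. Cut
it into intervals of logarithmic length at most $1/\Lambda$. On each of
these take $U_I=0$, and let $T_I$ be a value of $T$.
\end{proof}

We need two consequences of (ii). If $w$ is a finite sequence in $X_m$ and
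$G_1,\dots,G_r$ are mutually orthogonal projections on $\ell_2^n$ with
$r\le M_m$, then
\begin{equation}\label{add}
\Big\|w\sum G_i\Big\|_\gamma^2\approx\sum\|wG_i\|_\gamma^2 .
\end{equation}
Indeed, the corresponding Gaussian sums are independent and symmetric, and
any $r$ vectors span a $C_0$-Hilbertian space. Next, if $G$ is an
orthogonal projection of rank at most $M_m$, then
\begin{equation}\label{low}
\|wG\|_\gamma\lesssim\|w\|_2 .
\end{equation}
This follows by duality, since $\|w^*\|_2\approx\|w^*\|_\gamma$ for a
sequence $w^*$ in $X_m^*$ whose span has dimension at most $M_m$.

Fix $s_1,\dots,s_n>0$ and $x\in X^n$, and put $y=(T(s_k)x_k)_k$. We claim
that for any decomposition $y=y^1+y^2$,
\begin{equation}\label{key}
\|y\|_\gamma\lesssim\|x\|_\gamma+\|y^1\|_2+\|y^2\|_\gamma .
\end{equation}
Put $\mu_m=\|P_my^1\|_2+\|P_my^2\|_\gamma$. For $m<C_1$ we have
$\|P_my\|_\gamma\le D_m\mu_m\lesssim\mu_m$.

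The intervals of Lemma \ref{cells} for all indices up to $m$ divide
$\{1,\dots,n\}$ into at most $c'_m$ classes, which we call $m$-classes.
(There is one class if $m<C_1$.) Let $1_I$ be the coordinate projection of
$\ell_2^n$ onto a class $I$. Starting from $G_0=0$, define orthogonal
projections $G_{m-1}\le G'_m\le G_m$ as follows. The projection $G'_m$ is
the smallest one above $G_{m-1}$ which commutes with $1_I$ for all
$m$-classes $I$. The projection $G_m$ is the smallest one above $G'_m$
which commutes with them and satisfies $P_mxG_m=P_mx$ and $P_myG_m=P_my$.
The ranks of $G'_m$ and $G_m$ are at most $c'_mr_{m-1}$ and $r_m$. By
\eqref{low}, $\|P_myG'_m\|_\gamma\lesssim\mu_m$.

Put $\Delta_m=G_m-G'_m$. The projections $\Delta_m1_I$ are mutually
orthogonal. They lie below $G'_l$ if $m<l$, and $P_lx\Delta_m=0=P_ly\Delta_m$
if $m>l$. Applying \eqref{add} in each $X_l$ we get
\begin{equation}\label{sums}
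\sum_{m,I}\|x\Delta_m1_I\|_\gamma^2\lesssim\|x\|_\gamma^2,\qquad
\sum_{m,I}\|P_{>m}y\Delta_m1_I\|_\gamma^2\lesssim\sum_l\mu_l^2 .
\end{equation}
For $m\ge C_1$ and an $m$-class $I$, Lemma \ref{cells} gives
\begin{align*}
P_my\Delta_m1_I={}&P_mT_Ix\Delta_m1_I+P_mU_IP_{>m}y\Delta_m1_I\\
&+P_mU_IP_m(y^1+y^2-yG'_m)1_I+P_m(E(s_k)x_k)_k1_I\Delta_m .
\end{align*}
We sum the squares of the $\gamma$-norms. The first two terms are
controlled by \eqref{sums}. The third contributes $\lesssim\mu_m^2$ for
each $m$: use the type 2 estimate on $y^1$, and \eqref{add} on the other
two parts. The last contributes at most
$4^{-m}D_m^{-2}\sum_I\|x1_I\|_\gamma^2\lesssim4^{-m}\|x\|_\gamma^2$, by
\eqref{add} in $X_l$ for $l\ge m$ and because $X_l$ is $D_m$-Hilbertian
for $l<m$. Since $P_my=P_myG'_m+P_my\Delta_m$, one more use of \eqref{add}
proves \eqref{key}.

Apply \eqref{key} to $A^*$ on $X^*$, taking $y^2=0$. This gives
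$$\|(T(s_k)^*x^*_k)\|_\gamma\lesssim\max(\|x^*\|_\gamma,\|x^*\|_2).$$
By the Hahn--Banach theorem and $K$-convexity, $y$ therefore has a
decomposition with $\|y^1\|_2+\|y^2\|_\gamma\lesssim\|x\|_\gamma$. Now
\eqref{key} yields $\|y\|_\gamma\lesssim\|x\|_\gamma$, and Theorem
\ref{weis} shows that $A$ has (MR).
\end{proof}

\section{A family of twisted Hilbert spaces}

Fix $J$ and put $a_k=2^{2^k}$. The space $Z$ will depend on a parameter
$d_1$, a power of 2 which tends to infinity, and all other objects may
depend on $d_1$. The word {\it bounded} and the symbol $O(\cdot)$ refer to
constants independent of $d_1$, which may depend on $J$. The symbol $o(1)$
refers to $d_1\to\infty$. The constants in $\lesssim$ are again absolute,
and such inequalities are asserted for large $d_1$. Each statement is proved
for arbitrary choices of the objects as functions of $d_1$, so it holds
uniformly. Hilbert norms are written $|\cdot|$.

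We begin with the device which will provide the basis.

\begin{Lem}\label{theta} For each $\eta>0$ there are a finite-dimensional
Hilbert space $K$, an orthonormal basis $(\kappa_m)$ with partial sum
projections $\pi_m$, and a real symmetric matrix $\Theta$ on $K$, such that
$0\le\Theta\le J$, $\ker\Theta\ne0$, $\|[\Theta,\pi_m]\|\le\eta$ and
$|(J-\Theta)\kappa_m|\le\eta$ for all $m$.
\end{Lem}

\begin{proof} Let $K\subset L_2[0,1]$ be spanned by the normalized
indicators $\kappa_m$ of the dyadic intervals of length $2^{-n}$. Put
$\Theta=J(1-\frac1n\sum_{i<n}\E_i)$, where the $\E_i$ are the dyadic
conditional expectations. Then $\Theta$ kills the constants, and
$|\E_i\kappa_m|=2^{(i-n)/2}$. Let $I_i$ be the dyadic interval of length
$2^{-i}$ in which $\pi_m$ cuts. Let $\xi_i$ and $\zeta_i$ be the indicators
of its left and right parts, divided by $|I_i|^{1/2}$. Then
$[\E_i,\pi_m]=\zeta_i\xi_i^*-\xi_i\zeta_i^*$. The Gram matrices of $(\xi_i)$
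and $(\zeta_i)$ have entries at most $2^{-|i-l|/2}$, so
$\|\sum_i[\E_i,\pi_m]\|\lesssim1$. Take $n$ large.
\end{proof}

For an integer $i$, let $f_i$ be the image of $\Theta$ under the piecewise
affine function equal to 1 on $(-\infty,i]$ and to 0 on $[i+1,\infty)$. Let
$F_i$ be the spectral projection of $\Theta$ for $(-\infty,i]$. By
polynomial approximation we can fix $K$ and $\Theta$, depending only on
$J$, so that
\begin{equation}\label{nest}
\|[f_i,\pi_m]\|\le(Ja_J)^{-1},\qquad|f_i\kappa_m|\le(Ja_J)^{-1}\qquad(i<J).
\end{equation}

{\it Stages, sites and atoms.} The indices $j=1,\dots,J$ are called
{\it stages}. Put $\ell_j=\log d_j$ and
$d_{j+1}=2^{\lceil\exp(\ell_j^{1/10})\rceil}$. Then $\ell_{j-1}$ and
$d_{j-2}$ are both $\ell_j^{o(1)}$. Let $V_j=\mathbb C^{d_j}$ and
$V=V_1\otimes\cdots\otimes V_J$.

A {\it site} is a set $e=\{j,l\}$ of one or two integers, where $j$ is a
stage and $|j-l|\le2$. Thus each stage belongs to five sites. With
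$\mathcal E$ the set of sites, put
$$H=K\otimes\ell_2(\mathcal E)\otimes V.$$
Let $1_e$ be the projection of $H$ associated with $e$, and let
$\one_j=\sum_{e\ni j}1_e$.

The {\it clock} on $\mathbb C^n$ is the diagonal matrix of $n$-th roots of
unity, and the {\it shift} is the cyclic permutation matrix. Averaging
$W^*BW$ over the $n^2$ products $W$ of a power of the shift and a power of
the clock gives the normalized trace of $B$. The $d_j^2$ tensor products of
Pauli matrices on $V_j$ have the same averaging property, and each has
square 1.

For $j<J$, attach to each Pauli matrix on $V_{j+1}$ an orthonormal basis of
$V_j$, in such a way that vectors from different bases have inner product
at most $d_j^{-1/3}$ in modulus. Independent random bases will do: a given
pair fails with probability at most $\exp(-d_j^{1/3}/2)$, and the logarithm
of the number of vectors is $O(\exp(\ell_j^{1/10}))$. For $j=J$ take a
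single basis, attached to the identity. The vectors of these bases are the
{\it atoms} of stage $j$. For such an atom $v$, let $p_v$ be the product of
$\one_j$ and the projection $vv^*$ acting on the factor $V_j$.

If $S$ is a set of at most $d_j^{1/5}$ atoms of stage $j$, its Gram matrix
is within $|S|d_j^{-1/3}=o(1)$ of the identity. So if $C_v$ commutes with
$p_v$, then
\begin{equation}\label{bessel}
\Big|\sum_{v\in S}C_vp_vx\Big|^2\le2\sum_{v\in S}\|C_v\|^2|p_vx|^2,\qquad
\sum_{v\in S}|p_vx|^2\le2|x|^2 .
\end{equation}

{\it The coefficients.} To an atom $v$ of stage $j$ we associate five
unitaries on $H$. The unitaries $W_{v,1},W_{v,2}$ are the clock and the
shift on the five sites containing $j$, extended by the identity. The
unitaries $W_{v,3},W_{v,4}$ are the clock and the shift on
$V_1\otimes\cdots\otimes V_{j-2}$. Finally $W_{v,5}$ is the matrix on
$V_{j+1}$ to which the basis of $v$ is attached. Each has order dividing
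$q=10d_1\cdots d_{j-2}$ (empty products are trivial). Put
$$U_{v,r}(s)=\sum_{m=q}^{2q-1}e^{2\pi ims}\,1_{\{e^{2\pi im/q}\}}(W_{v,r}).$$
This is a unitary group of period 1 with $U_{v,r}(1/q)=W_{v,r}$. Put also
$$b_{v,r}(s)=(1-e^{2\pi iqs})U_{v,r}(s),\quad
\Gamma=q\lceil\log\ell_j\rceil,\quad\tau_\nu=\Gamma^{2\nu}\ell_j^{9/10},$$
and $\lambda_j=\tau_{5J+1}$. The dependence of $q,\Gamma,\tau_\nu$ on $j$
is suppressed. Define
\begin{equation}\label{B}
B_v(t)=\sum_{k=1}^J\sum_{r=1}^5a_kf_{j-k}\,b_{v,r}(t/\tau_{5(k-1)+r})
\qquad(0\le t\le\lambda_j),
\end{equation}
and $B_v(t)=0$ for all other $t$. We call $5(k-1)+r$ the {\it index} of a
term in \eqref{B}. The function $B_v$ commutes with $p_v$ and vanishes at
$0$ and $\lambda_j$. Moreover
$$\|B_v\|\lesssim a_J,\qquad\operatorname{Lip}B_v\le\ell_j^{-9/10+o(1)},
\qquad\lambda_j=\ell_j^{9/10+o(1)}.$$
The terms of index at most $5k$ have total norm $\lesssim a_k$. The terms
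of index greater than $\nu$ vary by $O(q/\Gamma)=o(1)$ on any interval of
length $2\Gamma\tau_\nu$.

{\it States.} A {\it state} is a family $\rho=(\rho_j)$ of positive
operators on the spaces $V_j$ with bounded traces. The {\it weight} of an
atom $v$ of stage $j$ is $\ip{\rho_jv,v}$, and its {\it level} $t_v(\rho)$
is minus the logarithm of its weight. The atom is {\it active} if
$t_v(\rho)\le\lambda_j$. By the Gram matrix estimate, at most
$2\operatorname{tr}\rho_j/\eps$ atoms have weight at least $\eps$, provided
$\eps\ge d_j^{-1/6}$. In particular only $d_j^{o(1)}$ atoms are active, and
\eqref{bessel} applies to them. Put
$$L_j(\rho)=\sum_{v\text{ of stage }j}B_v(t_v(\rho))p_v,\qquad
L(\rho)=\sum_{j=1}^JL_j(\rho).$$
Then $L_j=\one_jL_j\one_j$ and $\|L(\rho)\|\lesssim Ja_J$.

We identify finite sequences in $H$ with vectors of $H\otimes\ell_2$. For
such a vector $x$, let $\rho(x)_j$ be the partial trace of $xx^*$ onto
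$V_j$. Note that $|p_vx|^2\le\ip{\rho(x)_jv,v}$. A bounded vector $x$ is
{\it $j$-adapted} to $\rho$ if, for all atoms of stage $j$,
$$\ip{\rho(x)_jv,v}\le\exp(O(\ell_j^{2/3}))\ip{\rho_jv,v}+O(d_j^{-1/10}).$$
It is {\it adapted} if this holds for every $j$. Whenever $\one_jx=0$, the
stage $j$ has no effect on $x$, and $j$-adaptedness can be dropped from the
hypotheses below.

\begin{Lem}\label{change} If $x$ is $j$-adapted to $\rho$ and to $\rho'$,
then $|L_j(\rho)x-L_j(\rho')x|=o(1)$. The same holds for the adjoints.
\end{Lem}

\begin{proof} Let $R\ge\exp(\ell_j^{2/3})$ be a common factor in the two
hypotheses. Consider an atom active for one of the states, with weights
$w\ge w'$. If $w\le R^2w'$, its levels differ by $O(\ell_j^{2/3})$, so the
two values of $B_v$ differ by $o(1)$. Otherwise
$|p_vx|^2\le w/R+O(d_j^{-1/10})$, and the sum of these quantities is
$o(1)$. Now use \eqref{bessel}.
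\end{proof}

Define $\Omega x=L(\rho(x/|x|))x$ and $\Omega^\dagger y=L(\rho(y/|y|))^*y$,
with $\Omega0=\Omega^\dagger0=0$. By Lemma \ref{change},
\begin{equation}\label{frame}
\Omega x=L(\rho)x+o(1)\quad\text{whenever $x$ is adapted to $\rho$,}
\end{equation}
and similarly for $\Omega^\dagger$.

\begin{Lem}\label{comm} Let $\mathbf T:L_2(\mu;\ell_2)\to L_2(\mu';\ell_2)$
be linear. Suppose that for each Hilbert space $\mathcal H$ and
$1<p<\infty$, its extension to functions with values in
$\ell_p(\mathcal H\otimes\ell_2)$ has norm $\lesssim\max(p,p')^2$. Then,
for $H\otimes\ell_2$-valued $x$ and $y$,
$$|\ip{\mathbf T\Omega x,y}-\ip{\mathbf Tx,\Omega^\dagger y}|
\le o(1)\|x\|_{L_2}\|y\|_{L_2}.$$
\end{Lem}

\begin{proof} We treat one stage $j$, with $\|x\|_{L_2}=\|y\|_{L_2}=1$. Put
$b=\ell_j^{1/2}$ and $n=\lceil\lambda_j/b\rceil+3$. At each point, give an
atom the class $i<n$ if its level for $\rho(x/|x|)$ lies in $[ib,(i+1)b)$,
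and the class $n$ otherwise. Let $x_{v,i}$ be $p_vx$ where $v$ has class
$i$, and $0$ elsewhere. Define $y_{v,i}$ likewise. Rounding levels down to
$ib$ changes $\Omega x$ and $\Omega^\dagger y$ by $o(1)$ in $L_2$. After
rounding, the quantity to be estimated is
$$\sum_{i,i'}\sum_v\ip{\mathbf T(B_v(ib)-B_v(i'b))x_{v,i},y_{v,i'}}.$$
Only pairs with $\min(i,i')b<\lambda_j$ contribute.

If $|i-i'|\le2$, both classes are less than $n$ and the difference of
coefficients is $o(1)$. These pairs give $o(1)$ in total, by
\eqref{bessel} and the Cauchy--Schwarz inequality.

If $i\ge i'+3$, let $p$ be the logarithm of the number of atoms. Pointwise,
$$\|(x_{v,i})_v\|_{\ell_p}\lesssim e^{-ib/2}|x|,\qquad
\|(y_{v,i'})_v\|_{\ell_{p'}}\le\|(y_{v,i'})_v\|_{\ell_1}
\lesssim e^{(i'+1)b/2}|y|.$$
So the pair contributes $O(p^2e^{-b})$. The case $i'\ge i+3$ is symmetric.
There are at most $\ell_j^2$ pairs and $p=O(\exp(\ell_j^{1/10}))$, so the
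total is $o(1)$.
\end{proof}

{\it The space.} For $z=(h,x)$ and $z^*=(y,g)$ in $H\oplus H$ put
$$\ip{z,z^*}=\ip{h,y}+\ip{x,g},\qquad
|z|_\Omega=|h-\Omega x|+|x|,$$
and $|z^*|_\dagger=|g+\Omega^\dagger y|+|y|$. Let $Z$ be $H\oplus H$ with
the norm
$$\|z\|=\sup\{|\ip{z,z^*}|:|z^*|_\dagger\le1\},$$
and write $Q(h,x)=x$. For $\mathbf T$ as in Lemma \ref{comm},
$$\ip{\mathbf Tz,z^*}=\ip{\mathbf T(h-\Omega x),y}
+\ip{\mathbf Tx,g+\Omega^\dagger y}+o(1)\|x\|_{L_2}\|y\|_{L_2}.$$
Taking $\mathbf T$ to be the identity, we get $\|z\|\approx|z|_\Omega$, and
the dual norm is equivalent to $|\cdot|_\dagger$. For the lower bounds, test
against $(0,g)$ and $(y,-\Omega^\dagger y)$, and symmetrically. Taking
$\mathbf T$ to be a martingale transform, we see that the UMD constant of
$Z$ is $\lesssim1$. Finally, take $\mathbf T(c)=\sum c_i\gamma_i$, which is
admissible by the Kahane--Khintchine inequality. For finite sequences
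$z=(h,x)$ in $Z$ we obtain
\begin{equation}\label{gauss}
\|z\|_\gamma\approx|h-\Omega x|+|x|,
\end{equation}
together with the analogous formula in the dual. Here the upper bounds come
from Lemma \ref{comm}, and the lower bounds follow from them by duality.

Complex conjugation and a change of sign identify $Z^*$, up to an absolute
constant, with the space built from the atoms $\bar v$ and the transposes of
the $W_{v,r}$. Transposition only reverses the shifts and changes the signs
of some Pauli matrices, which affects none of our arguments. So it is
enough to treat $Z$.

\begin{Prop}\label{easy} For large $d_1$, the space $Z$ satisfies (i) and
(ii) of Theorem \ref{local}, except possibly for the lower bound on the
distance.
\end{Prop}

\begin{proof} The subspace $\ker Q$ and its quotient are uniformly
Hilbertian. Since $\|L(\rho)\|\lesssim Ja_J$, the distance from $Z$ to
Hilbert space is $\lesssim(Ja_J)^2$.

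Let $F\subset Z$ have dimension at most $M$, and let $\rho$ be the average
of the states $\rho(x)$ over an orthonormal basis of $QF$. Each unit vector
$x\in QF$ satisfies $\rho(x)\le M\rho$. So if $M\le\exp(\ell_1^{2/3})$,
then \eqref{frame} shows that $|h-L(\rho)x|+|x|$ is uniformly equivalent to
the norm on $F$. This proves (ii).

We have $\rho(\pi_mx)\le\rho(x)$, and $\|[L(\rho),\pi_m]\|\lesssim1$ by
\eqref{nest}. Hence the projections $\pi_m\oplus\pi_m$ have norm
$\lesssim1$ on $Z$. On the range of each of their successive differences,
\eqref{nest} gives $|\Omega x|\lesssim|x|$, so the norm there is uniformly
equivalent to the Euclidean one. Concatenating orthonormal bases of these
ranges gives the required basis.
\end{proof}

We also need a scale of norms between $\|\cdot\|_2$ and $\|\cdot\|_\gamma$.
Random vectors will be defined on finite probability spaces, and may take
values in $H\otimes\ell_2$ or $Z\otimes\ell_2$. Boundedness and adaptedness
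are understood uniformly in the sample point. For $H\otimes\ell_2$-valued
$x$, we write $\|x\|$ for the $L_2$-norm. With $\omega_1,\dots,\omega_n$
independent samples, put
$$\|z\|_{[n]}=\Big(\frac1n\,\E\|(z(\omega_1),\dots,z(\omega_n))\|_\gamma^2
\Big)^{1/2}.$$
For all $n$ and $n'$,
$$\|Tz\|_{[n]}\le\|T\|\|z\|_{[n]},\qquad
\|Tz\|_{[n]}\le\gamma_2(T)\|z\|_{[n']},$$
and $|\E\ip{z,z^*}|\le\|z\|_{[n]}\|z^*\|_{[n]}$.

\begin{Lem}\label{dilute} Let $z=(h,x)$ be random, with $x$ adapted to a
random state $\rho$, and put $\bar\rho=\E\rho$. Up to an additive $o(1)$,
uniformly in $n$,
$$\|z\|_{[n]}\approx\|h-L(\rho/n+\bar\rho)x\|+\|x\|.$$
The analogous formula holds in the dual.
\end{Lem}

\begin{proof} The sequence $n^{-1/2}(x(\omega_i))_i$ is adapted to
$\rho^*=\bar\rho+\frac1n\sum_i\rho(\omega_i)$. By \eqref{frame} and
\eqref{gauss}, it suffices to show that $L_j(\rho^*)x(\omega_1)$ and
$L_j(\rho(\omega_1)/n+\bar\rho)x(\omega_1)$ differ by $o(1)$ in $L_2$.

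Fix $\omega_1$. Active atoms with $|p_vx(\omega_1)|^2<d_j^{-1/10}$
contribute $o(1)$. The atoms for which this inequality fails form a fixed
set to which \eqref{bessel} applies. For each of them, by Markov's
inequality, the weight of $\frac1n\sum_{i>1}\rho(\omega_i)$ is at most
$\ell_j$ times that of $\bar\rho$, with probability at least $1-1/\ell_j$.
In that event its two levels differ by at most $\log(1+\ell_j)$, so the
values of $B_v$ differ by $o(1)$.
\end{proof}

If $n\le d_{l-1}$, then $x$ is $l$-adapted to $\rho/n+\bar\rho$. If
$n\ge d_l$, the term $\rho/n$ changes the active levels of stage $l$ by
$o(1)$. Hence
\begin{equation}\label{regimes}
L_l(\rho/n+\bar\rho)x=\begin{cases}L_l(\rho)x+o(1)&\text{if }n\le d_{l-1},\\
L_l(\bar\rho)x+o(1)&\text{if }n\ge d_l.\end{cases}
\end{equation}
Put $\|z\|_{(j)}=\|z\|_{[d_j]}$, where $d_j=1$ for $j\le0$ and $d_j=d_J$
for $j>J$. Up to $o(1)$ we then have
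\begin{equation}\label{mixed}
\|z\|_{(j)}\approx\|h-\LL_jx\|+\|x\|,\qquad
\LL_j=\sum_{l\le j}L_l(\bar\rho)+\sum_{l>j}L_l(\rho).
\end{equation}

\section{On the operators on $Z$}

Write an operator on $Z$ as
$$T(h,x)=(\alpha h+\alpha'x,\ \delta h+\beta x).$$
The four entries are bounded if $T$ is. Let $\beta_e=1_e\beta1_e$, regarded
as an operator on $K\otimes V$, and let $\beta_i=\beta_{\{i\}}$. Let
$\pt^i$ be the normalized partial trace over $V_i$, regarded as a
contractive projection on operators, and let $\pt_i=\pt^1\cdots\pt^i$. The
matrix which controls $T$ is
$$\sigma(T)=\pt_J(\beta_J),$$
an operator on $K$.

Fix a stage $j$ and a random state $\rho$. For atoms of this stage write
$t_v=t_v(\rho)$ and $\bar t_v=\min(t_v(\bar\rho),\lambda_j)$. The Lipschitz
bound gives, in operator norm and for $t\ge0$,
\begin{equation}\label{trop}
L_j(\rho/\lceil e^t\rceil+\bar\rho)
=\sum_vB_v(\min(t_v+t,\bar t_v))p_v+o(1).
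\end{equation}
Let $\Pi_k$ be the product of $F_{j-k}$ and the orthogonal projection onto
the span of the ranges of those $p_v$ for which
$\bar t_v-t_v\ge2\Gamma\tau_{5k}$. A random vector $g$ is {\it $k$-peaked}
if $\Pi_kg=g$. This implies that $g$ is $(k-1)$-peaked, and that $g=0$ if
$k>j$. Put
$$\varphi(x,g)=\E\ip{(\delta\LL_{j-1}+\beta)x,g}.$$

\begin{Lem}\label{inv} Let $\|T\|\le1$ and $2\le k\le J$. Let $x,g$ be
bounded random vectors with $\|x\|,\|g\|\le1$ and $g$ $k$-peaked. Let
$r\le5$, and suppose that $W_{v,r}$ equals a fixed unitary $W$ whenever
$\bar t_v>t_v$. Assume one of the following:

(a) $r\le2$, and $x,g$ are adapted to $\rho$;

(b) $r\ge3$, and $x,g$ are supported on the site $\{j\}$ and $j$-adapted to
$\rho$.

\noindent Then for all random vectors $h$ and all integers $m\ge0$,
\begin{gather}
|\E\ip{\delta h,g}|\lesssim\|h\|/a_k,\label{H}\\
|\varphi(x,g)-\varphi(W^m\one_jx,W^mg)|\lesssim1/a_{k-1}.\label{I}
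\end{gather}
\end{Lem}

\begin{proof} Let $\nu=5(k-1)+r$ and $\tau=\tau_\nu$. Given
$t_0\in[\tau,\Gamma\tau]$, call an atom {\it moving} if
$\bar t_v-t_v\ge t_0+\tau$, and {\it exceptional} if
$t_0<\bar t_v-t_v<t_0+\tau$. Exceptional atoms are active for $\rho$, and a
given atom is exceptional for a proportion at most $1/(\Gamma-1)$ of the
values $t_0$. So we may fix $t_0$ such that the expected sum of $|p_vx|^2$
over the exceptional atoms is $o(1)$. All the atoms used in $\Pi_k$ are
moving.

Split $B_v=B_v^{\le\nu}+B_v^{>\nu}$ according to the index. For
$t\in[t_0,t_0+\tau]$, let $\LL(t)$ be obtained from $\LL_{j-1}$ by
replacing $L_j(\rho)$ with
\begin{multline*}
\sum_{v\text{ moving}}\big(B_v^{\le\nu}(t_v+t)+B_v^{>\nu}(t_v+t_0)\big)p_v\\
+\sum_{v\text{ not moving}}B_v(\min(t_v+t_0,\bar t_v))p_v .
\end{multline*}
Put also
$$\mathbf U(t)=\sum_{v\text{ moving}}U_{v,r}((t_v+t)/\tau)p_v,\qquad
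y(t)=\mathbf U(t)g.$$
By near orthogonality, $y(t)$ is $j$-adapted to $\rho$, it has mass $o(1)$
on the exceptional atoms, and $f_{j-k}\mathbf U(t)^*y(t)=g+o(1)$. In case
(a), $\mathbf U(t)$ acts on no factor $V_l$ with $l\ne j$, so $y(t)$ is
adapted. In case (b), $y(t)$ is supported on $\{j\}$, so the other stages
play no role.

Let $n=\lceil e^t\rceil$, so that $d_{j-1}\le n\le d_j$. By \eqref{regimes}
and \eqref{trop}, $\LL(t)$ agrees with $L(\rho/n+\bar\rho)$ on $x$, and
their adjoints agree on $y(t)$, up to $o(1)$ in $L_2$. Let $\|h\|\le1$. By
Lemma \ref{dilute}, the vectors $(h+\LL(t)x,x)$ in $Z$ and
$(y(t),-\LL(t)^*y(t))$ in the dual have $[n]$-norm $\lesssim1$. We apply
$T$ to the first and pair it with the second. With $\LL=\LL(t)$, this gives
\begin{equation}\label{test}
\big|\E\ip{(\alpha-\LL\delta)h
+(\alpha\LL+\alpha'-\LL\delta\LL-\LL\beta)x,\ y(t)}\big|\lesssim1 .
\end{equation}

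At each sample point, $\LL(t)$ is a trigonometric polynomial in $t/\tau$.
It is the sum of a constant term $\LL_c$, the term
$a_kf_{j-k}\mathbf U(t)$, whose frequencies lie in $[q,2q)$, and terms with
frequencies at least $2q$. The frequencies of $y(t)$ also lie in $[q,2q)$.
Averaging \eqref{test} over $t$ and dividing by $a_k$, we get
\begin{equation}\label{extract}
\big|\E\ip{\delta h+(\delta\LL_c+\beta)x,g}-\Psi(x,g)\big|\lesssim1/a_k,
\end{equation}
where
$$\Psi(x,g)=\E\,\frac1\tau\int_{t_0}^{t_0+\tau}
\ip{(\alpha-\LL_c\delta)f_{j-k}\mathbf U(t)x,\mathbf U(t)g}\,dt.$$
Taking $x=0$ proves \eqref{H}.

For \eqref{I}, use \eqref{extract} with $h=0$ and with $k-1$ in place of
$k$. It applies to $(x,g)$ and to $(W^m\one_jx,W^mg)$ with the same $t_0$.
Since $\mathbf U(t)W^m\one_j=\mathbf U(t+m\tau/q)$, the two values of $\Psi$
are equal. It remains to replace $\LL_c$ by $\LL_{j-1}$. We have
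$L_j(\rho)x=L_j(\rho+\bar\rho)x+o(1)$, and the terms of index greater than
$\nu$ vary by $o(1)$ over a time $t_0$. So \eqref{trop} gives
$\|(\LL_c-\LL_{j-1})x\|\lesssim a_{k-1}$, and likewise for $W^m\one_jx$. By
\eqref{H}, the replacement costs $\lesssim a_{k-1}/a_k=1/a_{k-1}$.
\end{proof}

We shall use this lemma with two kinds of test vectors. First, suppose that
$\mathcal W$ is one of our averaging families of unitaries, acting on some
of the factors $V_l$. To {\it spread} $x$ over these factors is to replace
it by the sequence $(|\mathcal W|^{-1/2}Wx)_{W\in\mathcal W}$. Its state on
each of them is then a multiple of the identity. Spreading $x$ and $g$
replaces $B$ in $\ip{Bx,g}$ by its partial trace over these factors. Note
that $L_l$ vanishes at the state $1/d_l$.

Second, for an atom $v$ of stage $i$, let $x^v$ be obtained by moving the
$V_i$-coordinate of $x$ into the auxiliary space $\ell_2$ and putting $v$
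in its place. If $v$ is uniformly distributed on one of the bases, then
$$\E\ip{Bx^v,g^v}=\ip{\pt^i(B)x,g}.$$
Take $\rho_i=vv^*$. Then $L_i(\rho)=L_i(\bar\rho)=0$, $t_v=0$ and
$\bar t_v=\lambda_i$, and no other atom is active. So $g^v$ is
$(i-\theta)$-peaked at stage $i$ whenever $g=F_\theta\one_ig$ and
$0\le\theta<i$.

\begin{Prop}\label{symbol} Let $\|T\|\le1$ and $k\ge4$. Let $x,g$ be
bounded random vectors adapted to $\rho$, with $\|x\|,\|g\|\le1$ and $g$
$k$-peaked at stage $j$. Then
$$|\varphi(x,g)|\lesssim\|\sigma(T)\|+1/a_{k-3}.$$
\end{Prop}

\begin{proof} We may assume that $\theta=j-k\ge0$. We first show that
\begin{equation}\label{chain}
\|F_\theta(\pt_i\beta_i-\pt_{i+1}\beta_{i+1})\|\lesssim1/a_{i-\theta-1}
\qquad(\theta+2\le i<J).
\end{equation}
Let $\xi,\zeta$ be unit vectors of $K\otimes V$ with $F_\theta\zeta=\zeta$,
placed on the site $\{i\}$. Let $W$ be a Pauli matrix on $V_{i+1}$, and let
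$v$ range over the basis attached to $W$. We apply \eqref{I} at stage $i$,
with $r=5$, to $\xi^v$ and $\zeta^v$. It shows that
$\ip{\pt^i(\beta_i)\xi,\zeta}$ and $\ip{\pt^i(\beta_i)W\xi,W\zeta}$ differ
by $\lesssim1/a_{i-\theta-1}$. Averaging over $W$,
$$\|F_\theta(\pt^i\beta_i-\pt^i\pt^{i+1}\beta_i)\|\lesssim1/a_{i-\theta-1}.$$

Next spread $\xi,\zeta$ over $V_{i+1}$ before forming $\xi^v,\zeta^v$. Use
the state which is $vv^*$ at stage $i$, is $1/d_{i+1}$ at stage $i+1$, and
is the sum of the states of the two vectors at the other stages. Then
$\LL_{i-1}$ vanishes on the sites $\{i\}$ and $\{i,i+1\}$. So \eqref{I}
with $r=2$ gives
$$\|F_\theta\pt^i\pt^{i+1}(\beta_i-\beta_{\{i,i+1\}})\|
\lesssim1/a_{i-\theta-1}.$$
Exchanging the roles of $i$ and $i+1$ gives the same bound with
$\beta_{i+1}$ in place of $\beta_i$. Add the three estimates and apply
$\pt_{i-1}$. This proves \eqref{chain}.

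We now turn to $x$ and $g$. Each of the following steps has an error
$\lesssim1/a_{k-3}$.

Averaging \eqref{I} over the powers of the clock on the sites, we replace
$\varphi(x,g)$ by $\sum_{e\ni j}\varphi(1_ex,1_eg)$. Using the shift, we
move each of these five pairs to the site $\{j\}$. So we may assume that
$x$ and $g$ are supported there.

By case (b), with $r=3$ and then $r=4$, we may spread $x$ and $g$ over
$V_1\otimes\cdots\otimes V_{j-2}$. They are then adapted to the state
obtained by replacing $\rho_l$ with $1/d_l$ for $l\le j-2$. This change of
state does not affect $\varphi$ on the site $\{j\}$. By case (a) we now
move both vectors to the site $\{j-2,j\}$. The value of the form there is
$$\E\ip{(\delta L_j(\rho)+\beta)x,g}.$$

Since $x$ and $g$ have been spread over $V_{j-2}$, this value is unchanged
if we replace them by $x^v,g^v$, where $v$ is an independent atom,
uniformly distributed on a basis of stage $j-2$. Replace $\rho_{j-2}$ by
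$vv^*$. The value is then exactly $\varphi(x^v,g^v)$ for the stage $j-2$,
and $g^v$ is $(k-2)$-peaked at that stage. By case (a) at stage $j-2$ we
move both vectors to the site $\{j-2\}$, where $\LL_{j-3}$ vanishes. We
arrive at $\E\ip{\pt_{j-2}(\beta_{j-2})x,g}$.

Finally, $F_\theta g=g$. Summing \eqref{chain} over $i\ge j-2$, we may
replace $\pt_{j-2}(\beta_{j-2})$ by $\sigma(T)$.
\end{proof}

\begin{Prop}\label{split} For each $C\ge1$ there is $C'$, independent of
$J$, with the following property. Let $\|T\|\le C$ and
$\|\sigma(T)\|\le1/a_J$. Let $j$ be a stage, and let $z$ be a bounded random
vector with $\|z\|_{(j-1)}\le1$. Then $Tz=z'+z''$, where $z',z''$ are
bounded, $\|z'\|_{(j)}\le C'$ and $\|z''\|_{(j-1)}\le1/2$.
\end{Prop}

\begin{proof} Put $x=Qz$, $Tz=(h',x')$ and $\rho=\rho(x)+\rho(x')$. By
\eqref{mixed}, $z=(h+\LL_{j-1}x,x)$ with $\|h\|,\|x\|\lesssim1$, and
$\|h'-\LL_{j-1}x'\|+\|x'\|\lesssim C$. Let $k\ge4$ and $g=\Pi_kx'$. By near
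orthogonality of the atoms involved, $g$ and $x'-g$ are adapted to $\rho$.
If $k>J$ then $g=0$. Otherwise \eqref{H} and Proposition \ref{symbol} give
$$\|g\|^2=\E\ip{x',g}=\E\ip{\delta h,g}+\varphi(x,g)\lesssim C^2/a_{k-3}.$$
Put $z''=(\LL_{j-1}g,g)$. By \eqref{mixed}, $\|z''\|_{(j-1)}\le1/2$ if $k$
is large enough in terms of $C$ alone.

For $z'=Tz-z''$, formula \eqref{mixed} and Lemma \ref{change} give
$$\|z'\|_{(j)}\lesssim
C+\|(L_j(\rho+\bar\rho)-L_j(\bar\rho))(1-\Pi_k)x'\|.$$
We use \eqref{trop} with $t=0$. On the range of $1-F_{j-k}$, the terms of
\eqref{B} with index greater than $5k$ vanish. On the range of
$F_{j-k}-\Pi_k$, only atoms with $\bar t_v-t_v<2\Gamma\tau_{5k}$ contribute,
and for them those terms vary by $o(1)$ between the two levels. The
remaining terms have norm $\lesssim a_k$. Thus $\|z'\|_{(j)}\lesssim Ca_k$.
\end{proof}

Proposition \ref{split} deals with one stage at a time. The next lemma
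allows us to combine the stages with no loss depending on $J$. If $\mu$ is
a probability on the sample space, write $z^\mu$ for the sequence
$(\mu(\omega)^{1/2}z(\omega))_\omega$. Note that
$\rho(x^\mu)=\E_\mu\rho(x)$.

\begin{Lem}\label{far} Let $\mathcal F,\mathcal F'$ be sets of sites with
$|\min e-\min e'|\ge5$ for all $e\in\mathcal F$ and $e'\in\mathcal F'$. Let
$z=(h,x)$ be a random vector in $Z$, with $\|z(\omega)\|\lesssim1$ for all
$\omega$ and $x$ supported on $\mathcal F'$. Let $\|T\|\le1$ and
$Tz=(h',x')$, and let $\bar\rho$ be a state with
$\E\rho(x')\le O(1)\bar\rho$. Then
$$\Big\|\sum_{e\in\mathcal F}1_e(h'-L(\bar\rho)x')\Big\|\lesssim1 .$$
\end{Lem}

\begin{proof} Let $\mathcal A$ and $\mathcal A'$ be the sets of stages
occurring in $\mathcal F$ and $\mathcal F'$. Their distance is at least 3.
For $l\in\mathcal A'$ choose positive operators $r_l(\omega)$ on $V_l$,
with bounded trace, such that $\rho(x(\omega))_l\le r_l(\omega)$ and $r_l$
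takes at most $\exp(d_l^3)$ values. To do so, add $1/d_l$ to a nearest
point of a $1/d_l$-net. Let $\mathcal P_l$ be the partition generated by
the $r_i$ with $i\in\mathcal A'$ and $i\le l$.

We write the underlying probability $\mu$ as the mean of a random
probability $\mu'$. Start from $\mu$ and proceed through $l\in\mathcal A'$
in increasing order. Before step $l$ we have a mixture of conditional
measures $\mu(\cdot|c)$ with $c\in\mathcal P_{l-1}$. Each of these is a
mixture of the $\mu(\cdot|c')$ with $c'\in\mathcal P_l$ and $c'\subset c$.
Consider the polytope of all such mixtures which give $\rho(x')_j$ the same
expectation as $\mu(\cdot|c)$ does, for every $j<l$. Its extreme points use
at most $Jd_{l-1}^2+1$ cells. Replace $\mu(\cdot|c)$ by a random extreme
point whose mean is $\mu(\cdot|c)$.

Every resulting $\mu'$ has the following two properties.

First, for $l\in\mathcal A'$, the function $r_l$ takes at most
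$\exp(\ell_l^{2/3})$ values on the support of $\mu'$. So $x^{\mu'}$, and
each $x(\omega)$ with $\omega$ in that support, are $l$-adapted to the
average of these values. By \eqref{frame} and \eqref{gauss},
$\|z^{\mu'}\|_\gamma\lesssim1$. Hence $\|(Tz)^{\mu'}\|_\gamma\lesssim1$.

Second, for $j\in\mathcal A$, the expectation of $\rho(x')_j$ is not changed
by the steps $l>j$, and the other steps have $l\le j-2$. Therefore
$$\E_{\mu'}\rho(x')_j\le\sum_{c\in\mathcal P_{j-2}}\E_\mu(\rho(x')_j\,|\,c).$$
The number of terms is at most $\exp(Jd_{j-2}^3)\le\exp(\ell_j^{2/3})$. Let
$\tilde\rho_j$ be their average, which does not depend on $\mu'$. Then
$(x')^{\mu'}$ is $j$-adapted to $\tilde\rho$, and so is $(x')^\mu$.

Only stages of $\mathcal A$ act on the sites of $\mathcal F$. So
\eqref{gauss} and Lemma \ref{change} give the required estimate in
$L_2(\mu')$, with $\tilde\rho$ in place of $\bar\rho$. Average its square
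over $\mu'$. Then apply Lemma \ref{change} to $(x')^\mu$ to replace
$\tilde\rho$ by $\bar\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
In view of Proposition \ref{easy}, it remains to prove the lower bound on
the distance and (iii).

Suppose that $Z$ is $d$-Hilbertian. Compose a projection onto
$\ker Q\cong H$ with a linear right inverse of $Q$. This gives an operator
with $\delta=1$ and norm $\lesssim d^2$. For $J\ge2$, apply \eqref{H} with
$j=k=J$ and $h=g=\zeta^v$, where $\zeta$ is a unit vector with
$\zeta=F_0\one_J\zeta$. We get $d^2\gtrsim a_J\ge J^2$.

For (iii), let $u$ consist of the vectors $a_J(\dim V)^{-1/2}(0,\xi)$, where
$\xi$ runs through a product orthonormal basis of $K\otimes V$ placed on
the site $\{J\}$. By the Cauchy--Schwarz inequality,
$\|\sigma(T)\|\le\|Tu\|_2/a_J$. Since $K$ depends only on $J$, we can choose
$D=D(J)$ to bound both $\|u\|_2$ and the distance from $Z$ to Hilbert space.
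Put $n=\lceil\log_2D\rceil+1$ and $N=8n$.

Let $(S_i)$ be as in (iii). From now on implied constants may depend on
$C$, but still not on $J$. If $z$ is bounded and $\|z\|_{(j-1)}\le1$, write
$S_1z=z'+z''$ as in Proposition \ref{split}. Then
$$S_{i+1}z=(S_{i+1}-S_iS_1)z+S_iz'+\tfrac12S_i(2z'').$$
The first two terms have $(j)$-norm $\lesssim1$, and $2z''$ satisfies the
same hypotheses as $z$. Iterating $n-1$ times, we get
$$\|S_nz\|_{(j)}\lesssim1+2^{1-n}D\lesssim1 .$$
This is also trivially true if $j$ is not a stage. Put $S=S_N$. Since
$\gamma_2(S-S_n^8)\lesssim1$, we conclude that for every integer $j$ and
every bounded $z$,
\begin{equation}\label{eight}
\|z\|_{(j-1)}\le1\quad\Longrightarrow\quad\|Sz\|_{(j+7)}\lesssim1 .
\end{equation}

Any sequence of nonzero vectors in $Z$ with $\|\cdot\|_2$-norm 1 has the
form $z^\mu$, where $z=(h,x)$ is random and $\|z(\omega)\|=1$. We must show
that $\|(Sz)^\mu\|_\gamma\lesssim1$. Decompose
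$$z=(h_0,0)+\sum_ez_e,\qquad z_e=(L(\rho(x))1_ex,\ 1_ex).$$
By \eqref{frame}, $h_0$ and every partial sum of the $z_e$ have norm
$\lesssim1$ at each point. The term $(h_0,0)$ causes no difficulty, since
$\ker Q$ is uniformly Hilbertian. Let $\rho=\rho(x)+\sum_e\rho(QSz_e)$, and
put
$$\Phi_{e,e'}=1_e(h'-L(\bar\rho)x'),\quad\text{where }(h',x')=Sz_{e'}.$$
By \eqref{frame} and \eqref{gauss}, it suffices to prove that
\begin{equation}\label{goal}
\Big\|\sum_{e,e'}\Phi_{e,e'}\Big\|\lesssim1 .
\end{equation}

Suppose first that $|\min e-\min e'|\le5$, and put $j=\min e'$. No stage
below $j$ acts on $e'$, so \eqref{mixed} gives
$\|z_{e'}\|_{(j-1)}\lesssim\|1_{e'}x\|+o(1)$. No stage above $j+7$ acts on
$e$, so $\|\Phi_{e,e'}\|\lesssim\|Sz_{e'}\|_{(j+7)}+o(1)$. Apply
\eqref{eight} to the bounded vector
$z_{e'}/(\|1_{e'}x\|+|\mathcal E|^{-1})$. We get
$$\|\Phi_{e,e'}\|\lesssim\|1_{e'}x\|+|\mathcal E|^{-1}.$$
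Each site is this close to at most 33 sites, and distinct sites are
orthogonal. So any collection of such pairs contributes $\lesssim1$ to
\eqref{goal}.

Now fix the residues of $\min e$ and $\min e'$ modulo 10; there are 100
cases. In each case we may write $\min e=a+10i$ and $\min e'=a+c+10i'$,
with $a,c$ fixed and $|c|\le5$. The pairs with $i=i'$ have just been
treated. The sum over $i\ne i'$ is four times the average, over a uniformly
random set $I$ of indices, of the sum over $i\in I$ and $i'\notin I$. Each
of these sums has norm $\lesssim1$ by Lemma \ref{far}. This proves
\eqref{goal}.

Thus $t_2(S_N)$ is bounded in terms of $C$ alone. To finish, take $d_1$ so
large that the estimates hold for $Z$ and $Z^*$, for all integers $C\le J$,
and that $\exp(\ell_1^{2/3})\ge M$.
\end{proof}

{\it Remark.} We have not decided whether the UMD hypothesis can be removed
from the theorem of \cite{KL2}. Nor do we settle the other question of
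\cite{KL1}, whether a non-Hilbertian subspace of $L^p$, $1\le p<\infty$,
can have (MRP).

\end{document}
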